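\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modd}{mod}
\newcommand{\Zg}{\mathsf{Zg}}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exs}[lem]{Examples}
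\newtheorem{rem}[lem]{Remark}
\newtheorem{defs}[lem]{Definition}

\begin{document}

\title{Reconstructing varieties from the Ziegler spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a normal quasi-projective variety of dimension at least two over an uncountable algebraically closed field is determined, among such varieties, by the topological space of its Ziegler spectrum. This holds in every characteristic, although the analogous statement for the Zariski topology fails in positive characteristic. The main step is the theorem that the non-isolated points of the Ziegler spectrum of a commutative noetherian local ring of dimension at least two form an irreducible space. It is used to recover the Zariski topology from the Ziegler topology. It is also shown that the Ziegler spectrum detects inseparability. The reconstruction theorem is then obtained with the help of results of Koll\'ar--Lieblich--Olsson--Sawin and Castle--O'Gorman.
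\end{abstract}
\maketitle

\section{Introduction}

In~\cite{Ziegler} Ziegler put a topology on the set $\Zg_R$ of isomorphism classes of indecomposable pure-injective modules over a ring $R$. The closed subsets classify the definable subcategories of $\Mod R$. Herzog~\cite{Herzog} and Krause~\cite{Krause} described this space in terms of functor categories, and a full account is given in Prest's book~\cite{Prest}.

Purity for quasi-coherent sheaves was studied by Enochs, Estrada and Odaba\c{s}\i~\cite{EEO} and by Prest and Sl\'avik~\cite{PS}. Using enriched functors, Garkusha~\cite{Gar} defined the Ziegler spectrum $\Zg_X$ of a scheme $X$ having enough vector bundles. For noetherian $X$ he constructed a closed embedding $X^*\hookrightarrow\Zg_X$, where $X^*$ is $X$ with the dual Zariski topology. The image consists of the indecomposable injective sheaves. These sheaves, together with a sheaf of rings built from the category of quasi-coherent sheaves, underlie the reconstruction theorems of Gabriel~\cite{Gab}, Garkusha--Prest~\cite{GaPr} and Garkusha~\cite{GG}.

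The purpose of this paper is to find out how much of $X$ can be recovered from $\Zg_X$ when nothing but its topology is given. One might expect the answer to be very little. The Ziegler spectrum of a Dedekind domain depends only on the number of its maximal ideals. In higher dimension the module category is wild~\cite{GP}, and by~\cite{PrestEmb} the space $\Zg_{k[x,y]}$ contains a closed copy of the Ziegler spectrum of every finitely generated $k$-algebra.

We show that, on the contrary, {\it two normal quasi-projective varieties of dimension at least two over uncountable algebraically closed fields are isomorphic as schemes if and only if their Ziegler spectra are homeomorphic} (Theorem~\ref{main}). An isomorphism between the lattices of closed subsets is already enough. Thus a normal finitely generated complex domain $R$ of dimension at least two is determined, among such rings, by the abstract lattice of definable subcategories of $\Mod R$ (Corollary~\ref{rings}).

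The proof starts with a noetherian local ring $R$ of dimension at least two. In Section~\ref{secfl} we prove that the middle term of the almost split sequence starting at a module of finite length has no non-zero summand of finite length. In Section~\ref{seclocal} this is combined with a gluing construction to show that the non-isolated points of $\Zg_R$ form an irreducible space (Theorem~\ref{irred}). The idea of obtaining indecomposable modules as extensions of modules of positive depth by modules of finite length comes from the work on big indecomposable modules~\cite{HKKW,CS}.

In Section~\ref{secscheme} we deduce that, once the isolated points are removed, the irreducible components of $\Zg_X$ correspond to the closed points of $X$. The way in which they meet gives the Zariski topology (Theorem~\ref{zariski}). This applies to all quasi-projective schemes over a field or over $\bb Z$ whose irreducible components have dimension at least two.

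Koll\'ar, Lieblich, Olsson and Sawin~\cite{KLOS} discovered that many normal projective varieties of characteristic zero are determined by their Zariski topology. Castle and O'Gorman~\cite{CO} have recently extended this to quasi-projective varieties over uncountable algebraically closed fields. In characteristic $p$ the Zariski topology can only determine a variety up to purely inseparable morphisms. We prove in Section~\ref{secsub} that the Ziegler spectrum contains more information: it recognises generic tangency of subvarieties (Theorem~\ref{insep}). The reconstruction theorem is deduced in Section~\ref{secrec}, which is the only place where~\cite{KLOS} and the preprint~\cite{CO} are used.

\section{Coherent functors}

This section fixes notation and recalls some standard facts, for which we refer to~\cite{Prest}. All rings, apart from endomorphism rings, are commutative and noetherian. The category of finitely generated $R$-modules is denoted by $\modd R$.

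A functor $F$ on $\Mod R$ is {\it coherent\/} if there is an exact sequence
$$\Hom_R(B,-)\to\Hom_R(A,-)\to F\to0,\qquad A,B\in\modd R.$$
Coherent functors commute with products and direct limits and take pure monomorphisms to monomorphisms. The sets
$$\cc O(F)=\{N\in\Zg_R\mid F(N)\ne0\}$$
form a basis of quasi-compact open subsets of the quasi-compact space $\Zg_R$. The same basis is given by the sets
$$\cc O(f)=\{N\in\Zg_R\mid f\otimes N\textrm{ is not a monomorphism}\},$$
where $f$ runs over the morphisms of $\modd R$.

Every $N\in\Zg_R$ has a local endomorphism ring. Therefore the elements of $R$ acting non-invertibly on $N$ form a prime ideal $\p(N)$, and $N$ is an $R_\q$-module if and only if $\p(N)\subseteq\q$. An indecomposable module of finite length is endofinite, and so is a closed point of $\Zg_R$. Over a discrete valuation ring the remaining points are the completion, the Pr\"ufer module and the field of fractions. The closure of each of these three points contains the field of fractions.

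\begin{lem}\label{dense}
Let $(R,\m)$ be local and let $F$ be coherent. If $A\in\modd R$ and $F(A)\ne0$, then $F(A)\to F(A/\m^nA)$ is non-zero for some $n$. The points of finite length are dense in $\Zg_R$.
\end{lem}

\begin{proof}
Krull's intersection theorem, applied to $B\otimes A$ for $B\in\modd R$, shows that $A\to\prod_nA/\m^nA$ is a pure monomorphism. Hence $F(A)\to\prod_nF(A/\m^nA)$ is injective. The second statement follows, because a non-zero coherent functor is non-zero on some finitely generated module.
\end{proof}

\section{Modules of finite length}\label{secfl}

{\it In this section and the next $(R,\m,k)$ is a local ring of positive dimension.} We write $\wh R$ for its completion, $D$ for Matlis duality and $\Gamma(A)$ for the largest submodule of finite length of $A\in\modd R$.

The following is a case of Auslander's existence theorem for almost split sequences. We recall the proof because the form of the last term will be needed.

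\begin{lem}[Auslander~\cite{Aus}]\label{ar}
Let $M$ be indecomposable of finite length. Choose a presentation $P_1\to P_0\to DM\to0$ by finitely generated free modules and put $T_M=\coker(P_0^*\to P_1^*)$, where $(-)^*=\Hom_R(-,R)$. There is a non-split exact sequence
$$0\to M\xrightarrow{\ \iota\ }E_M\to T_M\to0$$
such that every homomorphism $M\to N$ in $\Mod R$ which is not a split monomorphism factors through $\iota$.
\end{lem}

\begin{proof}
Put $A=DM$. The exact sequence $0\to A^*\to P_0^*\to P_1^*\to T_M\to0$ gives an exact sequence
$$0\to\Ext^1_R(T_M,N)\to A\otimes N\to\Hom_R(A^*,N),$$
natural in $N$. Also $D(A\otimes N)\cong\Hom_R(N,M)$. Choose $0\ne\xi\in A\otimes M$ orthogonal to the proper submodule $\rad\End(M)$ of $D(A\otimes M)$. If $h:M\to N$ is not a split monomorphism, then $\Hom_R(N,M)h\subseteq\rad\End(M)$, and so $(A\otimes h)(\xi)=0$.

This applies to the injective envelope of $M$, which does not split since $\dim R>0$. It follows that $\xi$ vanishes in $\Hom_R(A^*,M)$, so $\xi\in\Ext^1_R(T_M,M)$. The corresponding extension has the required property.
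\end{proof}

Put $S_M=\coker(\Hom_R(E_M,-)\to\Hom_R(M,-))$. This functor is coherent, and $S_M(N)\ne0$ if and only if $M$ is isomorphic to a direct summand of $N$. Thus $\cc O(S_M)=\{M\}$. Together with Lemma~\ref{dense} this gives the following familiar statement.

\begin{cor}\label{isolated}
The isolated points of $\Zg_R$ are precisely the points of finite length.
\end{cor}

We denote by $\Zg'_R$ the closed set of non-isolated points.

Suppose now that $R$ is complete and $\dim R\geq2$. Fix a prime $\q$ with $\dim R/\q\geq2$ and let $\Lambda$ be the normalisation of $R/\q$. Then $\Lambda$ is a normal local domain which is finite over $R$. By Serre's criterion it has depth at least two.

\begin{prop}\label{middle}
Let $R$ be complete of dimension at least two and let $M$ be indecomposable of finite length. Then $E_M$ has no non-zero direct summand of finite length.
\end{prop}

\begin{proof}
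We first show that $\Gamma(T_M)\subseteq\m T_M$. Extend $P_1\otimes\Lambda\to P_0\otimes\Lambda$ to a resolution $G_\bullet$ of $DM\otimes\Lambda$ by finitely generated free $\Lambda$-modules. The module $DM\otimes\Lambda$ has finite length, so $\Ext^1_\Lambda(DM\otimes\Lambda,\Lambda)=0$. This says that $T_M\otimes\Lambda$ embeds into the free module $\Hom_\Lambda(G_2,\Lambda)$. Hence $\Gamma(T_M)$ maps to zero in $T_M\otimes\Lambda$, and therefore in $(T_M/\m T_M)\otimes_kk_\Lambda$, where $k_\Lambda$ is the residue field of $\Lambda$. The inclusion follows.

Next we claim that, for every indecomposable $M$ of finite length,
\begin{itemize}
\item[$(*)$] if $p:E_M\to N$ is a split epimorphism and $N$ has finite length, then $p\iota$ is surjective.
\end{itemize}
Indeed, $p$ induces a map $T_M\to C:=\coker(p\iota)$. If $s$ is a section of $p$, then the composite $N\xrightarrow{s}E_M\to T_M\to C$ is surjective. The image of $N$ in $T_M$ lies in $\m T_M$. So $C=\m C$, and $C=0$.

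Suppose that $p:E_M\to N$ is a split epimorphism with section $s$, where $N$ is indecomposable of finite length. The map $g=p\iota$ is surjective by $(*)$. It is not an isomorphism, as $\iota$ does not split. Hence $Dg:DN\to DM$ is not a split monomorphism, and it factors as
$$DN\to E_{DN}\xrightarrow{\ q\ }DM.$$
Since $Dg$ is not surjective, $(*)$ for $DN$ shows that $q$ is not a split epimorphism. Applying Matlis duality, we obtain a factorisation
$$g:M\xrightarrow{\ \alpha\ }D(E_{DN})\xrightarrow{\ \beta\ }N$$
in which $\alpha$ is not a split monomorphism and $\beta$ is not a split epimorphism. By Lemma~\ref{ar} we can write $\alpha=\alpha'\iota$. The endomorphism $\beta\alpha's$ of $N$ is not invertible, so $(p-\beta\alpha')s=1-\beta\alpha's$ is invertible. Thus $p-\beta\alpha'$ is a split epimorphism whose composite with $\iota$ is zero. This contradicts $(*)$.
\end{proof}

\begin{cor}\label{infinite}
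Let $\dim R\geq2$ and let $F$ be a coherent functor such that $\cc O(F)$ meets $\Zg'_R$. Then $F(L)\ne0$ for some indecomposable $L\in\modd\wh R$ of infinite length.
\end{cor}

\begin{proof}
Suppose not. The restriction of $F$ to $\wh R$-modules is a quotient of a finite sum $\bigoplus_i\Hom_{\wh R}(A_i,-)$ with $A_i\in\modd\wh R$ indecomposable. By Yoneda's lemma we may omit the $A_i$ of infinite length. For the others, form $E_{A_i}$ over $\wh R$. Proposition~\ref{middle} gives $F(E_{A_i})=0$. So $F$ is a quotient of $\bigoplus_iS_{A_i}$ on $\Mod\wh R$. Thus every $\wh R$-module on which $F$ is non-zero has some $A_i$ as a direct summand.

Take $N\in\cc O(F)\cap\Zg'_R$. The map $N\to\wh R\otimes N$ is a pure monomorphism, so some $A_i$ of finite length is a direct summand of $\wh R\otimes N$. Now form $S_{A_i}$ over $R$. It is non-zero on $\wh R\otimes N$, which by Lazard's theorem is a direct limit of finite powers of $N$. Hence $S_{A_i}(N)\ne0$ and $N\cong A_i$, a contradiction.
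\end{proof}

\section{The Ziegler spectrum of a local ring}\label{seclocal}

We want to glue two modules without losing the values that given coherent functors take on them. The first lemma finds a place at which to glue, and the second performs the gluing.

\begin{lem}\label{trunc}
Let $R$ be complete, let $L\in\modd R$ be indecomposable of infinite length, and let $F$ be a coherent functor with $F(L)\ne0$. There are an indecomposable module $M$ of finite length and a simple submodule $\Sigma\subseteq M$ such that $F(M)\to F(M/\Sigma)$ is non-zero.
\end{lem}

\begin{proof}
By Lemma~\ref{dense} the map $F(L)\to F(L/\m^nL)$ is non-zero for some $n$. The module $K=(0:_L\m^n)$ has finite length, so $K\cap\m^jL=0$ for some $j\geq n$. Apply the Artin--Rees lemma to the image of the map $L\to L^t$ given by $t$ generators of $\m^n$. We obtain $r\geq j$ such that
$$(\m^rL:_L\m^n)\subseteq K\oplus\m^jL.$$
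Put $L_r=L/\m^rL$. The map $F(L_r)\to F(L_r/\m^nL_r)$ is non-zero. So $F(M)\to F(M/\m^nM)$ is non-zero for some indecomposable summand $M$ of $L_r$.

Suppose $\m^nM=0$. Then $M$ lies in the submodule $K\oplus\m^jL_r$ of $L_r$, and the projection $L_r\to M$ kills $\m^jL_r$. Therefore the composite $M\to K\subseteq L\to L_r\to M$ is the identity. This is impossible, since $L$ is indecomposable of infinite length. So $\m^nM\ne0$, and any simple submodule $\Sigma$ of $\m^nM$ will do.
\end{proof}

\begin{lem}\label{glue}
Let $R$ be complete of dimension at least two. Let $M_1,M_2$ be indecomposable modules of finite length with simple submodules $\Sigma_1,\Sigma_2$. There is an indecomposable $L\in\modd R$ of infinite length such that both projections $M_i\to M_i/\Sigma_i$ factor through $L$.
\end{lem}

\begin{proof}
Put $M=M_1\oplus M_2$ and $\Sigma=\Sigma_1\oplus\Sigma_2$, and choose $n$ with $\m^nM=0$. As $\Lambda$ has depth at least two, there is a $\Lambda$-regular sequence $a,b$ in $\m^n$. The ideal $J=(a^2,ab,b^2)\Lambda$ has the resolution
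$$0\to\Lambda^2\xrightarrow{\ \rho\ }\Lambda^3\to J\to0,\qquad
\rho=\begin{pmatrix}b&0\\-a&b\\0&-a\end{pmatrix}.$$
Choose an $R$-linear map $\Lambda^2\to M$ with image $\Sigma$. Pushing out along it, we get an exact sequence
$$0\to M\to L\to J\to0.$$
Since $\rho(\Lambda^2)\subseteq\m^n\Lambda^3$, we have $\Sigma\subseteq\m^nL$. The projection $M\to M/\Sigma$ and the zero map $\Lambda^3\to M/\Sigma$ induce a map $L\to M/\Sigma$. This gives the required factorisations.

The module $J$ is torsion-free of rank one over $R/\q$. So it is an indecomposable $R$-module of infinite length with $\Gamma(J)=0$, and $M=\Gamma(L)$. Let $e\in\End(L)$ be an idempotent. It preserves $M$ and induces $0$ or $1$ on $J$. Replacing $e$ by $1-e$ if necessary, we may assume that $e(L)\subseteq M$. Then $e(\Sigma)\subseteq\m^nM=0$. Hence none of the four components $M_i\to M_j$ of $e|_M$ is an isomorphism. It follows that the idempotent $e|_M$ lies in $\rad\End(M)$, and so is zero. Thus $e=e^2=0$, and $L$ is indecomposable.
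\end{proof}

\begin{thm}\label{irred}
If $R$ is a noetherian local ring of dimension at least two, then the space $\Zg'_R$ of non-isolated points of its Ziegler spectrum is irreducible.
\end{thm}

\begin{proof}
Every indecomposable $L\in\modd\wh R$ of infinite length is a point of $\Zg'_R$. Indeed, $L$ is the Matlis dual of an artinian module, so it is pure-injective over $R$. Its $R$-endomorphisms are $\m$-adically continuous, hence $\wh R$-linear, so it is indecomposable over $R$. In particular $\wh R\in\Zg'_R$.

Suppose $\cc O(F_1)$ and $\cc O(F_2)$ both meet $\Zg'_R$. The restrictions of $F_1,F_2$ to $\wh R$-modules are coherent. By Corollary~\ref{infinite} and Lemma~\ref{trunc} there are $\Sigma_i\subseteq M_i$ such that $F_i(M_i)\to F_i(M_i/\Sigma_i)$ is non-zero for $i=1,2$. Let $L$ be the $\wh R$-module given by Lemma~\ref{glue}. These maps factor through $F_i(L)$. Therefore $L\in\cc O(F_1)\cap\cc O(F_2)\cap\Zg'_R$.
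\end{proof}

\section{The Ziegler spectrum of a noetherian scheme}\label{secscheme}

{\it All schemes below are noetherian and nice in the sense of\/}~\cite{Gar}. This means that every coherent sheaf is a quotient of a vector bundle. Such schemes are semiseparated (see~\cite[Examples~4.1]{Gar}). They include all quasi-projective schemes over a noetherian ring.

We recall the definition of $\Zg_X$ from~\cite[Section~10]{Gar}. A morphism $h$ of quasi-coherent sheaves is a pure monomorphism if $A\otimes h$ is a monomorphism for every coherent sheaf $A$. A sheaf $Q$ is pure-injective if every pure monomorphism with source $Q$ splits. The points of $\Zg_X$ are the isomorphism classes of indecomposable pure-injective quasi-coherent sheaves. They correspond to the indecomposable injective objects of a Grothendieck category $\cc C_X$ under a fully faithful functor, and so have local endomorphism rings~\cite[Proposition~5.3, Corollary~6.4]{Gar}.

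By~\cite[Theorem~7.7]{Gar} the quasi-compact open subsets of $\Zg_X$ form a basis, and they are the sets $\{Q\mid[C,-\otimes Q]\ne0\}$ with $C\in\cc C_X$ coherent. Such a $C$ is the cokernel of $[f,-]$ for a morphism $f$ of coherent sheaves, and then $[C,-\otimes Q]=\kr(f\otimes Q)$. Thus the quasi-compact open subsets are the sets
$$\cc O(f)=\{Q\in\Zg_X\mid f\otimes Q\textrm{ is not a monomorphism}\}.$$
In particular $\Zg_{\spec R}=\Zg_R$.

The closed subsets of the dual space $X^*$ are the intersections of Zariski open subsets. The closure of $x$ in $X^*$ is $\spec\cc O_{X,x}$, and every irreducible closed subset of $X^*$ has this form~\cite{Hoc}. The description of points in the next proposition is in the spirit of~\cite[Theorem~5.4]{Ziegler} and~\cite[Section~4]{PS}. We give a proof for the topology used here.

\begin{prop}\label{local}
There is a continuous map $\pi:\Zg_X\to X^*$ such that, for every $x\in X$, direct image identifies $\Zg_{\cc O_{X,x}}$ with the closed subspace
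$$\cc Z_x:=\pi^{-1}(\spec\cc O_{X,x}).$$
Under this identification $\pi(N)=\p(N)$.
\end{prop}

\begin{proof}
Let $j:\spec R\to X$ be the inclusion of an affine open subset or of $\spec\cc O_{X,x}$. It is an affine flat monomorphism. So $j_*$ is exact and fully faithful, and $A\otimes j_*N\cong j_*(j^*A\otimes N)$. Every morphism of $\modd R$ is isomorphic to $j^*f$ for a morphism $f$ of coherent sheaves. It follows that $j^*$ and $j_*$ preserve pure monomorphisms, and so $N$ is pure-injective if and only if $j_*N$ is. The preimage of $\cc O(f)$ under $j_*$ is $\cc O(j^*f)$. Hence $j_*$ identifies $\Zg_R$ with a subspace of $\Zg_X$.

Let $j:U\to X$ be an affine open subset. We show that $\Zg_U$ is closed. If $Q\notin\Zg_U$, then $Q\to j_*j^*Q$ does not split, so it is not a pure monomorphism. Thus for some coherent $A$ the sheaf $A\otimes Q$ has a non-zero local section supported on $X\setminus U$. This section is killed by a coherent ideal $\cc I$ with zero set $X\setminus U$. Choose a vector bundle $\cc E$ and a map $\cc E\to\cc O_X$ with image $\cc I$, and let $f:A\to A\otimes\cc E^\vee$ be the induced map. Then $Q\in\cc O(f)$. As $f|_U$ is a split monomorphism, $\cc O(f)$ does not meet $\Zg_U$.

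For a finite affine cover $j_i:U_i\to X$ and $Q\in\Zg_X$, the map $Q\to\bigoplus_ij_{i*}j_i^*Q$ is locally split. So it is pure, and it splits. Since $\End(Q)$ is local, $Q=j_*N$ for some affine open subset $j:U\to X$ and some $N\in\Zg_U$. Put $\pi(Q)=\p(N)\in U$.

If $V$ is any affine open subset, then $Q\in\Zg_V$ if and only if $\pi(Q)\in V$. Indeed, $Q$ is a direct image from the local ring of $\pi(Q)$, which proves one implication. Conversely, if $Q\in\Zg_V$, then $N$ is a direct image from the affine scheme $U\cap V$, and so $\p(N)\in U\cap V$. It follows that $\pi$ is well defined and continuous. The remaining statements can be checked in an affine neighbourhood of $x$, where they follow from the definition of $\p(N)$.
\end{proof}

We say that $Q$ {\it lies over\/} $\pi(Q)$. The injective envelope $E(x)$ of the residue field $\kappa(x)$ lies over $x$. So $\pi$ is a retraction of Garkusha's embedding $X^*\hookrightarrow\Zg_X$.

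Suppose $X$ has no isolated points. If $x$ is closed, then $\pi^{-1}(x)$ is open and is contained in $\cc Z_x$. The sets $\cc Z_x$ with $x$ closed cover $\Zg_X$. By Lemma~\ref{dense} and Corollary~\ref{isolated}, the isolated points of $\Zg_X$ are therefore the indecomposable $\cc O_{X,x}$-modules of finite length with $x$ closed. They are closed points and form a dense subset. We denote the complement of this subset by $\Zg'_X$.

\begin{defs}
A {\it Ziegler equivalence\/} from $X$ to $Y$ is an isomorphism $\Phi$ from the lattice of closed subsets of $\Zg_X$ to the lattice of closed subsets of $\Zg_Y$.
\end{defs}

Every homeomorphism $\Zg_X\to\Zg_Y$ gives a Ziegler equivalence. A Ziegler equivalence preserves intersections, closures of unions, irreducibility and the property of having quasi-compact complement. If $X$ and $Y$ have no isolated points, the isolated points of their Ziegler spectra are the minimal non-empty subsets which are both open and closed. So $\Phi$ induces a bijection between the isolated points, again denoted by $\Phi$, and $\Phi(\Zg'_X)=\Zg'_Y$.

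\begin{thm}\label{zariski}
Let $X$ and $Y$ be schemes whose local rings at all closed points have dimension at least two.
\begin{enumerate}
\item The map $x\mapsto\cc Z_x\cap\Zg'_X$ is a bijection between the closed points of $X$ and the irreducible components of $\Zg'_X$.
\item Suppose $X$ and $Y$ are Jacobson. For every Ziegler equivalence $\Phi$ from $X$ to $Y$ there is a unique homeomorphism $\phi:X\to Y$ for the Zariski topologies such that
$$\Phi(\cc Z_x\cap\Zg'_X)=\cc Z_{\phi x}\cap\Zg'_Y\quad\textrm{for all }x\in X.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $W\subseteq\Zg'_X$ be closed and irreducible. The closure of $\pi(W)$ in $X^*$ is irreducible, so it is the closure of a unique point $z(W)$. For every $x\in X$ we have
\begin{equation}\label{zw}
W\subseteq\cc Z_x\iff x\in\overline{\{z(W)\}},
\end{equation}
where the bar denotes Zariski closure. Every $z\in X$ occurs as $z(W)$: take for $W$ the closure of $E(z)$.

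(1). For closed $x$ the set $\cc Z_x\cap\Zg'_X=\Zg'_{\cc O_{X,x}}$ is irreducible by Theorem~\ref{irred}. By~\eqref{zw} every irreducible closed subset of $\Zg'_X$ is contained in one of these sets. None of them contains another, since $E(x)\notin\cc Z_y$ for $y\ne x$.

(2). By (1) the equivalence $\Phi$ induces a bijection $\phi$ between closed points. By~\eqref{zw} this bijection takes the closed points of $\overline{\{z(W)\}}$ onto those of $\overline{\{z(\Phi W)\}}$. In a Jacobson scheme the closed points are dense in every closed subset. Therefore $\phi(z(W)):=z(\Phi W)$ defines a bijection $X\to Y$ which preserves and reflects specialisation. As $X$ and $Y$ are noetherian, it is a homeomorphism. A closed set is the union of its irreducible closed subsets, so the required formula follows from~\eqref{zw}. Finally, $\phi$ is unique because $\cc Z_y\cap\Zg'_Y$ determines $y$.
\end{proof}

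\begin{rem}
If $\Phi$ is a homeomorphism, the formula says that $\pi\Phi=\phi\pi$ on $\Zg'_X$. The isolated points have to be excluded, because any permutation of finitely many of them is a homeomorphism of $\Zg_X$.
\end{rem}

\begin{cor}
Let $X$ and $Y$ be quasi-projective schemes over fields or over $\bb Z$, all of whose irreducible components have dimension at least two. If $\Zg_X$ and $\Zg_Y$ are homeomorphic, then so are $X$ and $Y$. In particular, for any field $k$ the rings $k[x_1,\dots,x_n]$, $n\geq2$, have pairwise non-homeomorphic Ziegler spectra.
\end{cor}

\section{The Ziegler spectrum of a subvariety}\label{secsub}

By a {\it variety\/} we mean an integral quasi-projective scheme over a field. {\it In this section $X$ and $Y$ are varieties of dimension at least two over an algebraically closed field $k$, $\Phi$ is a Ziegler equivalence from $X$ to $Y$, and $\phi$ is the homeomorphism of Theorem\/}~\ref{zariski}. Subvarieties are closed. The image $\phi Z$ of a subvariety $Z$ is given its reduced structure.

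For a closed subscheme $Z$ of $X$, let $\Zg_Z\subseteq\Zg_X$ be the set of points annihilated by the ideal of $Z$. It is closed, and its complement $\cc O(\cc O_X\to\cc O_Z)$ is quasi-compact. Our first aim is to show that $\Phi$ takes $\Zg_Z$ to $\Zg_{\phi Z}$ generically.

\begin{lem}\label{generic}
Let $Z\subseteq X$ be a subvariety with generic point $\zeta$ and let $V\subseteq\Zg_X$ be closed.
\begin{enumerate}
\item If $\kappa(\zeta)\notin V$, then $\pi(\Zg_Z\cap V)$ is not Zariski dense in $Z$.
\item If $\kappa(\zeta)\in V$ and $V$ has quasi-compact complement, then $\pi(\Zg_Z\setminus V)$ is not Zariski dense in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a morphism of coherent sheaves. The kernel, image and cokernel of $f\otimes\cc O_Z$ are free on a dense open subset $Z_0$ of $Z$. Hence a point of $\Zg_Z$ lying over $Z_0$ belongs to $\cc O(f)$ if and only if $\kappa(\zeta)$ does. For (1) let $\cc O(f)$ be a neighbourhood of $\kappa(\zeta)$ disjoint from $V$. For (2) let $\cc O(f)$ be the complement of $V$.
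\end{proof}

\begin{prop}\label{residue}
For every non-closed point $\zeta\in X$ one has $\Phi(\{\kappa(\zeta)\})=\{\kappa(\phi\zeta)\}$.
\end{prop}

\begin{proof}
Note that $\cc Z_\zeta\subseteq\Zg'_X$, so $\Phi(\cc Z_\zeta)=\cc Z_{\phi\zeta}$.

Suppose first that $\zeta$ is the generic point of a curve $C$. The minimal non-empty open and closed subsets of $\cc Z_\zeta$ are its points of finite length over $\cc O_{X,\zeta}$, and similarly for $\cc Z_{\phi\zeta}$. So $\Phi^{-1}(\{\kappa(\phi\zeta)\})=\{T\}$ for an indecomposable $\cc O_{X,\zeta}$-module $T$ of finite length. The closed set $V=\Phi^{-1}(\Zg_{\phi C})$ contains $T$, and its complement is of the form $\cc O(f)$.

Assume that $T\not\cong\kappa(\zeta)$. Let $\spec R$ be an affine neighbourhood of $\zeta$ and let $\p\subset R$ be the prime of $\zeta$. There is $g\in\p$ with $gT\ne0$. Choose $A\in\modd R$ and $n$ such that $A_\p\cong T$ and $\p^nA=0$. All but finitely many closed points $x\in C\cap\spec R$ have the following properties:
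\begin{itemize}
\item[$\diamond$] $C$ is regular at $x$ and $\phi C$ is regular at $\phi x$;
\item[$\diamond$] $f\otimes A$ is injective at $x$;
\item[$\diamond$] $x$ is not an associated point of $\coker(f\otimes A)$ or of $A/gA$.
\end{itemize}
Fix such a point. Localise $R$, $\p$, $A$ and $f$ at $x$, and let $\m$ be the maximal ideal. Choose $t$ with $\m=\p+(t)$. For $\lambda\in k$ put
$$t_\lambda=t+\lambda g,\qquad N_\lambda=A/t_\lambda A.$$
Since $t_\lambda\notin\p$, it is a non-zerodivisor on $\coker(f\otimes A)$ and on $A/gA$. The first fact implies that $f\otimes N_\lambda$ is injective. The second implies that $gN_\lambda\cong gA/t_\lambda gA$, which is non-zero by Nakayama's lemma. Also $\m^nN_\lambda=0$, because $\m=\p+(t_\lambda)$.

Choose an indecomposable summand $M_\lambda$ of $N_\lambda$ with $gM_\lambda\ne0$. Then $M_\lambda\in V$. These points are pairwise distinct, since $t+\lambda g$ annihilates $M_\lambda$ and $g$ does not. Their closure $W$ is an infinite quasi-compact subset of $V$ all of whose points are annihilated by $\m^n$. So $W'=W\cap\Zg'_X$ is non-empty and lies over $x$. Now $\Phi(W')$ is a non-empty closed subset of
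$$\Zg_{\phi C}\cap\cc Z_{\phi x}\cap\Zg'_Y=\Zg'_{\cc O_{\phi C,\phi x}}.$$
As $\cc O_{\phi C,\phi x}$ is a discrete valuation ring, $\Phi(W')$ contains $\kappa(\phi\zeta)$. Hence $T\in W'$. This is absurd, because $T$ lies over $\zeta$. The proposition is proved for curves.

In general let $Z=\overline{\{\zeta\}}$, and let $W_Z\subseteq\Zg_Z$ be the closure of the set of points $\kappa(\eta)$, where $\eta$ runs over the generic points of curves in $Z$. Lemma~\ref{generic}(1) gives $\kappa(\zeta)\in W_Z$. Since $\Zg_Z\cap\cc Z_\zeta=\{\kappa(\zeta)\}$, we have $W_Z\cap\cc Z_\zeta=\{\kappa(\zeta)\}$. The same holds in $Y$, and $\Phi(W_Z)=W_{\phi Z}$ by the case of curves. The result follows.
\end{proof}

Applying Lemma~\ref{generic}(2) in $Y$, we obtain the following statement.

\begin{cor}\label{subvar}
Let $Z\subseteq X$ be a subvariety of positive dimension. There is a proper closed subset $B_Z$ of $Z$ such that, for $x\in Z\setminus B_Z$, every point of $\Zg_{\phi Z}$ lying over $\phi x$ belongs to $\Phi(\Zg_Z)$.
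\end{cor}

A transversal intersection point of two subvarieties carries one point common to their Ziegler spectra, whereas a point of tangency carries at least two. We use this to rule out inseparability. The zero differential in the next theorem cannot be excluded, because of the Frobenius morphism.

\begin{thm}\label{insep}
Suppose $k$ is uncountable and $\phi$ is induced by a $k$-morphism on a dense open subset of $X$. Then the differential $d\phi$ of this morphism is either zero or generically injective.
\end{thm}

\begin{proof}
Suppose not, and put $d=\dim X$. There is a smooth dense open subset $U\subseteq X$ on which $\phi$ is a morphism into the smooth locus of $Y$ and $d\phi$ has constant rank different from $0$ and $d$. At one closed point of $U$ choose a tangent vector $v\notin\kr d\phi$ and a linear form which takes the value $1$ on $v$ and is non-zero on $\kr d\phi$. Complete it to a basis of linear forms by forms vanishing on $v$, and lift this basis to regular functions. After shrinking $U$ we obtain an \'etale morphism $u=(u_1,u'):U\to\bb A^1\times\bb A^{d-1}$ such that, at every closed point of $U$,
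\begin{equation}\label{coord}
d\phi(\partial/\partial u_1)\ne0\quad\textrm{and}\quad du_1|_{\kr d\phi}\ne0.
\end{equation}
For $a\in k^{d-1}$ let $\cc C_a$ be the finite set of closures in $X$ of the components of the curve $u'=a$. For $t\in k$ let $\cc H_t$ be the finite set of closures of the components of the hypersurface $u_1=t$.

Let $C\in\cc C_a$ have generic point $\eta$. Call a closed point $x\in C$ {\it bad for $C$} if $x\in B_C$, or if there is an isolated point $Q\in\Zg_{\phi C}$ of $\Zg_Y$ lying over $\phi x$ such that $\Phi^{-1}(Q)$ lies over the finite set $C\setminus U$. Only countably many points are bad for $C$. Indeed, $B_C$ is finite. For $b\in C\setminus U$ and $n\geq1$, let $b_n$ be the closed subscheme defined by the $n$th power of the ideal of $b$. The set $\Phi(\Zg_{b_n})$ does not contain $\kappa(\phi\eta)$, by Proposition~\ref{residue}. By Lemma~\ref{generic}(1) its intersection with $\Zg_{\phi C}$ lies over finitely many points. Every isolated point over $b$ belongs to some $\Zg_{b_n}$, so the claim follows.

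Fix a countable Zariski dense subset $\Delta\subset k^{d-1}$. As $k$ is uncountable, we can choose $t\in k$ such that the hypersurface $u_1=t$ in $U$ is non-empty and contains no point which is bad for a curve in $\bigcup_{a\in\Delta}\cc C_a$. The map $u'$ sends this hypersurface onto a dense open subset of $\bb A^{d-1}$. It sends $U\cap\bigcup_{H\in\cc H_t}B_H$, which has dimension less than $d-1$, into a proper closed subset. So there is $a\in\Delta$ such that the finite set $u^{-1}(t,a)$ is non-empty and meets no $B_H$ with $H\in\cc H_t$. Choose $C\in\cc C_a$ and $H\in\cc H_t$ through a point of this set, and put $P=C\cap H\cap U$. Then $P$ is finite and non-empty, the scheme $C\cap H$ is reduced along $P$, and no point of $P$ is bad for $C$ or lies in $B_H$.

Let $x\in P$ and let $v=\partial/\partial u_1$ be the tangent vector to $C$ at $x$. By~\eqref{coord} the vector $\tau=d\phi(v)$ is non-zero, and there is $w\in\kr d\phi$ with $du_1(w)=1$. Then $v-w$ is tangent to $H$ and $\tau=d\phi(v-w)$. So $\tau$ defines a subscheme of length two contained in both $\phi C$ and $\phi H$. Its structure sheaf and $\kappa(\phi x)$ are two different isolated points of $\Zg_Y$ which lie over $\phi x$ and belong to $\Zg_{\phi C}\cap\Zg_{\phi H}$.

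In this way we obtain $2|P|$ isolated points. By the choice of $t$ and $a$, the bijection $\Phi^{-1}$ takes them to isolated points which belong to $\Zg_C\cap\Zg_H$ and lie over $U$. But the only such points are the $|P|$ residue fields $\kappa(x)$, $x\in P$. This contradiction completes the proof.
\end{proof}

\section{The reconstruction theorem}\label{secrec}

We now state the two results on the Zariski topology that we need.

\begin{thm}[Koll\'ar, Lieblich, Olsson and Sawin~\cite{KLOS}]\label{klos}
Let $X$ and $Y$ be normal, projective, geometrically irreducible varieties over fields of characteristic zero. Suppose that $\dim X\geq4$, or that $\dim X\geq3$ and both fields are finitely generated over $\bb Q$, or that $\dim X\geq2$ and both fields are uncountable. Then every homeomorphism $X\to Y$ is induced by an isomorphism of schemes.
\end{thm}

\begin{thm}[Castle and O'Gorman~\cite{CO}]\label{co}
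Let $X$ and $Y$ be normal quasi-projective varieties of dimension at least two over uncountable algebraically closed fields, and let $\phi:X\to Y$ be a homeomorphism. Then the two fields have the same characteristic. In characteristic zero $\phi$ is induced by an isomorphism of schemes. In positive characteristic it is induced by an isomorphism between the perfections of $X$ and $Y$.
\end{thm}

\begin{thm}\label{main}
Let $X$ and $Y$ be quasi-projective varieties of dimension at least two over uncountable algebraically closed fields of any characteristic. If there is a Ziegler equivalence from $X$ to $Y$, then their function fields are isomorphic. If $X$ and $Y$ are normal, the following conditions are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are isomorphic as schemes;
\item $\Zg_X$ and $\Zg_Y$ are homeomorphic;
\item the lattices of closed subsets of $\Zg_X$ and $\Zg_Y$ are isomorphic.
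\end{enumerate}
Moreover, in this case the homeomorphism $\phi$ associated with any Ziegler equivalence is induced by an isomorphism of schemes.
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Let $\Phi$ be a Ziegler equivalence and let $\phi$ be the homeomorphism of Theorem~\ref{zariski}. Let $X_0$ be the dense open set of points $x$ such that $X$ is normal at $x$ and $Y$ is normal at $\phi x$, and put $Y_0=\phi X_0$. It is enough to show that $\phi:X_0\to Y_0$ is induced by an isomorphism of schemes. In characteristic zero this is Theorem~\ref{co}.

In characteristic $p$ that theorem gives an isomorphism $\theta$ between the perfections of $X_0$ and $Y_0$ which induces $\phi$. Use $\theta$ to regard the function fields $K$ of $X$ and $L$ of $Y$ as subfields of a common perfect closure. Both ground fields coincide with the set $k$ of elements of this perfect closure having $n$th roots for all $n$. The set of integers $e$ with $L^{p^e}\subseteq K$ is non-empty, since $L$ is finitely generated over $k$. It is bounded below, since $\bigcap_nK^{p^n}=k$. The absolute Frobenius of a perfect scheme is an automorphism which is the identity on points. Composing $\theta$ with a power of it, we may therefore assume that
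$$L\subseteq K,\qquad L\not\subseteq K^p.$$
We regard $Y$ as a $k$-variety by means of the resulting inclusion $k\subset L$.

For $x\in X_0$ the rings $\cc O_{X,x}$ and $\cc O_{Y,\phi x}$ have the same perfection $O_x$. By normality,
$$\cc O_{X,x}=K\cap O_x,\qquad\cc O_{Y,\phi x}=L\cap O_x.$$
So the inclusion $L\subseteq K$ defines a $k$-morphism $X_0\to Y_0$ which induces $\phi$. Its differential is non-zero, because $L\not\subseteq K^p$. By Theorem~\ref{insep} it is generically injective, that is, $\Omega_{K/L}=0$. As $K/L$ is finite and purely inseparable, $K=L$. The displayed equalities now show that $X_0\to Y_0$ is an isomorphism.
\end{proof}

For affine varieties the theorem becomes a statement in the model theory of modules.

\begin{cor}\label{rings}
Let $R$ and $S$ be normal domains of dimension at least two, each finitely generated over an uncountable algebraically closed field. The lattices of definable subcategories of $\Mod R$ and $\Mod S$ are isomorphic if and only if $R$ and $S$ are isomorphic as rings.
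\end{cor}

Theorems~\ref{zariski} and~\ref{klos} give the following statement, which does not depend on~\cite{CO}. It applies, for instance, to complex projective surfaces and to projective threefolds over number fields.

\begin{cor}
Let $X$ and $Y$ satisfy the hypotheses of Theorem~\ref{klos}, with $\dim Y\geq2$. Then conditions $(1)$--$(3)$ of Theorem~\ref{main} are equivalent.
\end{cor}

\begin{exs}
(1) The restriction on dimension is necessary. All smooth affine curves over $\bb C$ have homeomorphic Ziegler spectra, by the description of the Ziegler spectrum of a Dedekind domain~\cite{Ziegler,Prest}.

(2) Let $k$ be an uncountable algebraically closed field of characteristic $p$. The inclusion $k[x,y,z^p]\subset k[x,y,z]$ induces a universal homeomorphism $\bb P^2\to\bb P(1,1,p)$. So these two normal surfaces have the same Zariski topology and the same \'etale topos. The second is singular, and therefore their Ziegler spectra are not homeomorphic.
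\end{exs}

Two natural cases remain outside the scope of these arguments. The first is that of surfaces over finite fields and their algebraic closures, where the Zariski topology is known to be a weak invariant~\cite{KLOS} and the proof of Theorem~\ref{insep} does not apply. The second is that of a local ring $R$ of dimension at least two. Here $\Zg'_R$ has a single irreducible component, and we do not know whether $\Zg_R$ determines $\spec R$.

\begin{thebibliography}{99}

\bibitem{Aus} M. Auslander, Functors and morphisms determined by objects, in: Representation theory of algebras, Lecture Notes in Pure Appl. Math. 37, Dekker, New York, 1978, 1--244.

\bibitem{CO} B. Castle, R. O'Gorman, Topological reconstruction theorems over uncountable algebraically closed fields, preprint arXiv:2607.14472.

\bibitem{CS} A. Crabbe, J. Striuli, Constructing big indecomposable modules, Proc. Amer. Math. Soc. 137 (2009), 2181--2189.

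\bibitem{EEO} E. Enochs, S. Estrada, S. Odaba\c{s}\i, Pure injective and absolutely pure sheaves, Proc. Edinb. Math. Soc. 59 (2016), 623--640.

\bibitem{Gab} P. Gabriel, Des cat\'egories ab\'eliennes, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{GG} G. Garkusha, Classifying finite localizations of quasicoherent sheaves, St. Petersburg Math. J. 21 (2010), 433--458.

\bibitem{Gar} G. Garkusha, The Ziegler spectrum for enriched ringoids and schemes, arXiv:2405.13457.

\bibitem{GaPr} G. Garkusha, M. Prest, Reconstructing projective schemes from Serre subcategories, J. Algebra 319 (2008), 1132--1153.

\bibitem{GP} I. M. Gelfand, V. A. Ponomarev, Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space, Funct. Anal. Appl. 3 (1969), 325--326.

\bibitem{HKKW} W. Hassler, R. Karr, L. Klingler, R. Wiegand, Big indecomposable modules and direct-sum relations, Illinois J. Math. 51 (2007), 99--122.

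\bibitem{Herzog} I. Herzog, The Ziegler spectrum of a locally coherent Grothendieck category, Proc. London Math. Soc. 74 (1997), 503--558.

\bibitem{Hoc} M. Hochster, Prime ideal structure in commutative rings, Trans. Amer. Math. Soc. 142 (1969), 43--60.

\bibitem{KLOS} J. Koll\'ar, M. Lieblich, M. Olsson, W. Sawin, What determines an algebraic variety?, Ann. of Math. Studies 216, Princeton University Press, 2023.

\bibitem{Krause} H. Krause, The spectrum of a locally coherent category, J. Pure Appl. Algebra 114 (1997), 259--271.

\bibitem{PrestEmb} M. Prest, Representation embeddings and the Ziegler spectrum, J. Pure Appl. Algebra 113 (1996), 315--323.

\bibitem{Prest} M. Prest, Purity, spectra and localisation, Encyclopedia Math. Appl. 121, Cambridge University Press, 2009.

\bibitem{PS} M. Prest, A. Sl\'avik, Purity in categories of sheaves, Math. Z. 297 (2021), 429--451.

\bibitem{Ziegler} M. Ziegler, Model theory of modules, Ann. Pure Appl. Logic 26 (1984), 149--213.

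\end{thebibliography}

\end{document}
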